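\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Li{\operatorname{Li}}
\def\PV{\operatorname{PV}}
\def\al{\alpha}\def\ga{\gamma}\def\ep{\varepsilon}\def\la{\lambda}
\def\si{\sigma}\def\om{\omega}\def\Ga{\Gamma}\def\ka{\kappa}
\def\qN{{\bf q}_{\bf N}}\def\zN{{\bf z}_{\bf N}}

\begin{document}

\title[]{Univalence, radius of convergence, and sign pattern of mirror maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krattenthaler and Rivoal [{\it J.\ Aust.\ Math.\ Soc.} {\bf 92} (2012), 195--235] showed that the canonical coordinates in Zudilin's hypergeometric family have positive Taylor coefficients, and they proposed three conjectures on these functions and on the corresponding mirror maps. We prove all three. The logarithmic derivative of each canonical coordinate is shown to generate a Hausdorff moment sequence. As a consequence, so does the canonical coordinate itself, and it is univalent in the whole cut plane. For differential equations of order at least $4$, the radius of convergence of the mirror map is the value of the canonical coordinate at the conifold point. Finally, we determine the sign of every Taylor coefficient of every mirror map in the family, that of the quintic threefold included.
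\end{abstract}

\maketitle

\section{Introduction}

This article is about the canonical coordinates and mirror maps introduced by Zudilin \cite{zud}, among which one finds several modular functions as well as the mirror map of the quintic threefold \cite{candelas}. Their Taylor coefficients are integers \cite{KRint}. Their study as functions of a complex variable was begun by Krattenthaler and Rivoal \cite{KR}, who left three conjectures open. Our aim is to prove these conjectures.

We first fix the notation. Let ${\bf N}=(N_1,\dots,N_k)$ be a vector of integers $N_j\ge2$. Let $a_1,\dots,a_\Phi$ be the list of all fractions $r/N_j$ with $1\le r<N_j$ and $\gcd(r,N_j)=1$, so that $\Phi=\sum_j\varphi(N_j)$. Put $C=\prod_j\big(N_j\prod_{p\mid N_j}p^{1/(p-1)}\big)^{\varphi(N_j)}$ and
$$
A(m)=\prod_{j=1}^\Phi\frac{(a_j)_m}{m!},\qquad
H(m)=\sum_{j=1}^\Phi\sum_{i=0}^{m-1}\Big(\frac1{a_j+i}-\frac1{1+i}\Big).
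$$
The {\it canonical coordinate} is
$$
\qN(z)=z\exp\bigg(\frac{\sum_{m\ge1}A(m)H(m)(Cz)^m}{\sum_{m\ge0}A(m)(Cz)^m}\bigg),
$$
and the {\it mirror map} $\zN(q)=\sum_{m\ge1}{\sf z}_mq^m$ is its compositional inverse. By \cite[Theorem~1.3]{KR}, the function $\qN$ is analytic in $\mathbb C\setminus[1/C,\infty)$, has a branch point at $1/C$, and has a finite non-zero limit at $\infty$. (We use the numbering of the arXiv version of \cite{KR}.)

The first theorem of \cite{KR} says that the Taylor coefficients of $\qN(z)/z$ are positive. This has been extended to larger families of series (see \cite[Section~7]{DRR} and \cite{BS}). Our first result strengthens it in a different direction. Its last assertion is Conjecture~1.9 of \cite{KR}.

\begin{theo}\label{theo:1}
For every ${\bf N}$, there is a probability measure $\mu$ on $[0,1]$ such that
\begin{equation}\label{eq:main}
\qN(z)=z\exp\Big(-\int_0^1\log(1-Cxz)\,d\mu(x)\Big).
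\end{equation}
Moreover, the following assertions hold:
\begin{enumerate}
\item[$(i)$] The function $\qN$ is univalent in $\mathbb C\setminus[1/C,\infty)$, and it maps the upper half plane into itself.
\item[$(ii)$] For all $n\ge0$ and $m\ge n+1$, the coefficient of $z^m$ in $(Cz-1)^n\qN(z)$ is positive.
\end{enumerate}
\end{theo}

In the terminology of Ruscheweyh, Salinas and Sugawa \cite{RSS}, formula \eqref{eq:main} says that $C\qN(z/C)$ is {\it universally starlike}. For Gau{\ss} hypergeometric functions, this property is studied in \cite{RSS,SW}. The proof of Theorem~\ref{theo:1} is given in Section~\ref{sec:star}. It rests on a convexity property, established in Section~\ref{sec:conv}, of the density whose moments are the numbers $A(m)$.

For $\Phi\le3$, the radius of convergence of $\zN$ is given in \cite[Theorem~1.5]{KR}. For $\Phi\ge4$, it was known to be at most $\qN(1/C)$ \cite[Theorem~1.4]{KR}. The next theorem confirms Conjecture~1.7 of \cite{KR}.

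\begin{theo}\label{theo:2}
If $\Phi\ge4$, the radius of convergence of $\zN(q)$ is equal to $\qN(1/C)$, and the point $\qN(1/C)$ is the only singularity on the circle of convergence.
\end{theo}

It is proved in Section~\ref{sec:rad}, using estimates from Section~\ref{sec:est}. The closest recent result that we know of is due to Maennel and Vanhove \cite[Section~11]{MV}. They obtain univalence, and upper and lower bounds for the radius of convergence, for the local mirror maps of sunset integrals. There the logarithm of the canonical coordinate is a primitive of a single period, and not a quotient of two periods.

Our last theorem is Conjecture~1.8 of \cite{KR}.

\begin{theo}\label{theo:3}
The coefficients of $\zN(q)$ have the following signs.
\begin{enumerate}
\item[$(i)$] If $\Phi\le3$, then $(-1)^{m-1}{\sf z}_m>0$ for all $m\ge1$.
\item[$(ii)$] If $\Phi=4$, then ${\sf z}_1$ and ${\sf z}_3$ are positive, and ${\sf z}_m<0$ for all other $m\ge1$.
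\item[$(iii)$] If $\Phi\ge5$, then ${\sf z}_m<0$ for all $m\ge2$.
\end{enumerate}
\end{theo}

Part $(i)$ was known for ${\bf N}=(2),(2,2),(2,2,2)$ \cite{KR}, and for ${\bf N}=(2,6)$ by a theorem of Asai, Kaneko and Ninomiya \cite{AKN}. The remaining five cases are settled in Section~\ref{sec:mod}. Parts $(ii)$ and $(iii)$ are proved in Sections~\ref{sec:first} and~\ref{sec:rest}. As proposed in \cite[Section~11]{KR}, we deform the contour in the Lagrange inversion formula. For the $28$ vectors with $\Phi=4$ or $5$, the proof also uses a direct calculation of the first ten coefficients (Lemma~\ref{lem:num}).

The question, also raised in \cite{KR}, whether $\zN$ has a natural boundary for $\Phi\ge4$ is not addressed here.

\medskip
From now on we rescale the variable. We write
$$
q(z)=C\qN(z/C)=ze^{g(z)},\qquad g(z)=\sum_{k\ge1}g_kz^k,\qquad z_m={\sf z}_m/C^{m-1},
$$
so that the $z_m$ are the coefficients of the inverse of $q$. We also put
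$$
\ga=\frac\Phi2-1,\qquad \la=\log C,\qquad c=\prod_{j}\frac1{\Ga(a_j)}.
$$
The list $(a_j)$ splits into {\it pairs} $\{a,1-a\}$ and, if $\Phi$ is odd, one additional entry $1/2$. To a pair we attach the number $\al=a(1-a)\in(0,1/4]$.

\section{A convexity property}\label{sec:conv}

Let $\om$ be the convolution of the probability densities $\pi^{-1}\sin(\pi a_j)(e^v-1)^{-a_j}$ on $(0,\infty)$, $j=1,\dots,\Phi$. By Euler's beta integral,
$$
A(s):=\prod_j\frac{\Ga(a_j+s)}{\Ga(a_j)\Ga(1+s)}=\int_0^\infty e^{-sv}\om(v)\,dv .
$$
We have $\la=-A'(0)$ and $H(k)=\la+A'(k)/A(k)$ (cf.\ \cite[Section~3]{KR}). Write
$$
\om(v)=\frac{c\,v^\ga}{\Ga(\ga+1)}\,\rho(v),\qquad \ell=\frac{\om'}{\om}.
$$
The function $\rho$ is smooth and positive on $[0,\infty)$, and $\rho(0)=1$.

\begin{prop}\label{prop:om}
If $\Phi\ge2$, then $\ell'<0$, $\ell''\ge0$, and $-\frac12\le\rho'/\rho\le0$. If $\Phi=4$ and $s$ is the sum of the two numbers $\al$, then also $\rho'\ge-s/2$.
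\end{prop}

Let $\mathcal K$ be the class of functions $f(v)=v^\beta f_0(v)$, with $\beta\ge0$ and $f_0$ smooth and positive on $[0,\infty)$, such that $(\log f)''<0$ and $(\log f)'''\ge0$ on $(0,\infty)$. It is closed under products. We need two lemmas, whose proofs are given at the end of this section.

\begin{lem}\label{lem:conv}
The class $\mathcal K$ is closed under convolution.
\end{lem}

\begin{lem}\label{lem:ode}
Let $\si\in\{\frac12,1\}$ and $0<\beta\le\si^2/4$. The analytic solution of
\begin{equation}\label{eq:ode}
(1-e^{-v})f''+\si f'+\beta f=0
\end{equation}
with $f(0)=1$ belongs to $\mathcal K$ and satisfies $f'/f>-\si/2$. If $\si=\frac12$, the solution $v^{1/2}(1+\cdots)$ also belongs to $\mathcal K$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:om}]
The number $2\pi i\,\om(v)$ is the jump of $\sum A(k)z^k$ across the cut at $z=e^v$. Hence $\om$ satisfies the same hypergeometric equation as this series.

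For a single pair, this equation is \eqref{eq:ode} with $\si=1$, $\beta=\al$, and $\om$ is the analytic solution. For a triple $\{a,\frac12,1-a\}$, it is, by Clausen's formula, the symmetric square of \eqref{eq:ode} with $\si=\frac12$, $\beta=\al/4$. Since $\om$ has exponent $\frac12$ at $0$, it is then a multiple of the product of the two solutions in Lemma~\ref{lem:ode}. In general, $\om$ is a convolution of densities of these two kinds, so that $\om\in\mathcal K$.

Now decompose the list into pairs and at most one entry $1/2$, with corresponding functions $\rho_j$. By scaling, $\rho(v)$ is an average of $\prod_j\rho_j(\xi_jv)$ over the simplex $\sum\xi_j=1$, with a weight independent of $v$. For the entry $1/2$ we have $\rho_j=(v/(e^v-1))^{1/2}$, and for a pair we have $-\frac12<\rho_j'/\rho_j\le-\al$. Thus $-\frac12\le\rho_j'/\rho_j\le0$ in both cases, and this passes to $\rho$. Finally, for a pair, \eqref{eq:ode} gives $\rho_j''\ge0$, whence $\rho_j'\ge-\al$. For $\Phi=4$ the weight is uniform, and the last assertion follows.
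\end{proof}

For log-concavity alone, Lemma~\ref{lem:conv} is a classical theorem of Ibragimov \cite{Ibr}. The additional sign condition is of the kind that appears in the GHS inequality \cite{EMN}. Our proof uses the velocity field of the monotone transport between conditional laws.

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
Let $f,g\in\mathcal K$ and $h=f*g$. The formula $h(u)=u\int_0^1f(u\xi)g(u-u\xi)\,d\xi$ shows that $h$ has the required form at $0$. Fix $u>0$. For $0<v<u$, put
$$
p(v)=f(v)g(u-v),\qquad a(v)=(\log f)'(v),\qquad b(v)=(\log g)'(u-v).
$$
Then $a'<0<b'$ and $a'',b''\ge0$. The function $\chi=(1+va+(u-v)b)/u$ is smooth on $[0,u]$, and $\int_0^u\chi p=h'(u)$. With $k=h'(u)/h(u)$, it follows that
$$
\tau(v)=\frac vu+\frac1{p(v)}\int_0^v(k-\chi)p
$$
is smooth on $[0,u]$, with $\tau(0)=0$, $\tau(u)=1$, and
\begin{equation}\label{eq:tau}
\tau'+a\tau+b(1-\tau)=k.
\end{equation}
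We differentiate this equation once and twice:
\begin{align*}
\tau''+(a-b)\tau'&=-a'\tau-b'(1-\tau),\\
\tau'''+(a-b)\tau''+2(a'-b')\tau'&=-a''\tau-b''(1-\tau).
\end{align*}
The first line excludes an interior minimum with $\tau<0$ and an interior maximum with $\tau>1$. So $0\le\tau\le1$, and $\tau'\ge0$ at both end points. The second line then excludes a negative interior minimum of $\tau'$. Hence $\tau'\ge0$.

For small $\delta$, the substitution $v\mapsto v+\delta\tau(v)$ gives $h(u+\delta)=\int_0^ue^{S}\,dv$, where
$$
S=\log f(v+\delta\tau)+\log g(u-v+\delta(1-\tau))+\log(1+\delta\tau').
$$
By \eqref{eq:tau}, $\partial_\delta S|_{\delta=0}$ does not depend on $v$. Therefore the second and third derivatives of $\log h$ at $u$ are the means of $\partial_\delta^2S$ and $\partial_\delta^3S$ at $\delta=0$ against the density $p/h(u)$. These two functions are
$$
a'\tau^2-b'(1-\tau)^2-\tau'^2<0\quad\text{and}\quad a''\tau^3+b''(1-\tau)^3+2\tau'^3\ge0.\qedhere
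$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ode}]
Put $y=f'/f$, $r=e^{-v/2}$ and $\delta=1-r^2$. Then
\begin{equation}\label{eq:ric}
\delta y'=-(\delta y^2+\si y+\beta).
\end{equation}
The larger root of the right-hand side is $y_*=-2\beta/(\si+\sqrt{\si^2-4\beta\delta})$. It decreases strictly with $v$, and $y_*\ge-\si/(2+2r)$.

Near $0$ we have $y>y_*$. This is clear for the singular solution. For the analytic one, $y(0)=y_*(0)$ and $y'(0)=-y(0)^2/(1+\si)>-y(0)^2/\si=y_*'(0)$. At a first meeting point of $y$ and $y_*$, we would have $y'=0>y_*'$, which is impossible. So $y>y_*$ everywhere. Consequently $f>0$, $y'<0$ and $y>-\si/2$. Moreover $y\le1/v$, because $y'\le-y^2$ as long as $y\ge0$.

Differentiate \eqref{eq:ric}, multiply by $e^v$, and differentiate again. With $W=f^2(e^v-1)^{2+\si}e^{-v}$, the result can be written as
$$
(Wy'')'=-\frac{Wy'}{\delta}\,\Delta,\qquad \Delta=-2\delta y^2+2(2-\delta-\si)y+\si-2\beta .
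$$
Since $Wy''\to0$ as $v\to0$, it suffices to show that $\Delta\ge0$. As a function of $y$, the expression $\Delta$ is concave, positive at $0$, and at least $\si r(1-r)/(1+r)$ at $-\si/(2+2r)$. This settles the case $y\le0$. If $y>0$, then $\si=\frac12$ and $\Delta\ge2y(\frac32-\delta-\delta/v)\ge0$, because $\delta\le\min\{1,2v/(2+v)\}$.
\end{proof}

\section{Proof of Theorem~\ref{theo:1}}\label{sec:star}

A {\it Pick function} is an analytic function with non-negative imaginary part in the upper half plane. We use the following classical criterion (see \cite[Theorem~1]{LP}).

\begin{lem}\label{lem:pick}
For a real power series $f$, the following are equivalent:
\begin{enumerate}
\item[$(a)$] $f(z)=\int_0^1(1-xz)^{-1}d\chi(x)$ for a finite positive measure $\chi$;
\item[$(b)$] $f$ is a Pick function which is analytic and non-negative on $(-\infty,1)$;
\item[$(c)$] $zf(z)$ is a Pick function which is analytic on $(-\infty,1)$.
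\end{enumerate}
\end{lem}

We put $z=e^u$ with $0\le\Im u\le\pi$, and a prime denotes $d/du$. Positive values of $u$ correspond to the upper side of the cut. Let $\ka(s)=s/(1-e^{-s})$. This function is positive, increasing and log-concave, and $\ka'(s)+\ka'(-s)=1$. Define
$$
F=\sum_{k\ge0}A(k)z^k=\int_0^\infty\frac{\om(v)\,dv}{1-e^{u-v}},\qquad
Y=\int_0^\infty\om(v)\ka(v-u)\,dv .
$$
The definition of the canonical coordinate becomes
$$
t:=\log q-\la=-Y/F .
$$
We have $\Im F>0$ in the upper half plane and $F>0$ on $(-\infty,1)$. On the cut, $Y>0$, $-1\le Y'<0$, and $F=P+i\pi\om$, where
$$
P(u)=\int_0^\infty\frac{\om(u+s)e^{s/2}-\om(u-s)e^{-s/2}}{2\sinh(s/2)}\,ds
$$
and $\om$ is taken to be $0$ on the negative axis. For $\Phi\ge2$, Proposition~\ref{prop:om} shows that $P>0$. Thus $\psi:=\arg F$ lies in $(0,\pi/2)$ on the cut.

Formula \eqref{eq:main} is equivalent to $t'=\int(1-xz)^{-1}d\mu(x)$. Since $t'=1$ at $z=0$, it suffices to show that $t'$ is a Pick function which is positive on $(-\infty,1)$.

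If $\Phi=1$, then $t'=(1-z)^{-1/2}$. If $\Phi=2$, the Wronskian formula gives $t'=1/((1-z)F^2)$. Its argument is a bounded harmonic function with boundary values $0$ and $\pi-2\psi\in(0,\pi)$. Both cases are therefore settled, and we assume that $\Phi\ge3$.

\smallskip
{\sc Step 1: the function $J=Ft'=YF'/F-Y'$ is a Pick function.} On the cut, $\Im J=Y\psi'=\pi Y(\om'P-\om P')/|F|^2$. As $\om(0)=0$, the function $P'$ is obtained from $P$ by replacing $\om$ with $\om'$. Hence $\om'P-\om P'=\om YD$, where
$$
D(u)=\frac1{Y(u)}\int_0^\infty\om(v)\ka(v-u)\,\frac{\ell(u)-\ell(v)}{v-u}\,dv .
$$
This gives
\begin{equation}\label{eq:ImJ}
\Im J=D\,|t|^2\,\Im F\qquad(u>0).
\end{equation}
By Proposition~\ref{prop:om}, the difference quotient in $D$ is positive and non-increasing in each variable. Since $\ka$ is log-concave, the probability densities $\om(v)\ka(v-u)/Y(u)$ have a monotone likelihood ratio, and so they increase stochastically with $u$. Therefore
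$$
D>0\quad\text{and}\quad D'\le0 .
$$

The points $1$ and $\infty$ are regular singular points of the hypergeometric equation (cf.\ \cite[Section~4]{KR}). At $z=1$, the function $F$ is continuous and positive, and $J=O(|1-z|^{-1/2})$. At $\infty$, we have $F\to0$ and $t'\sim c'(-z)^{-\delta}\log^j(-z)$ for some real $c'\ne0$, $\delta$ and $j$. Since $t$ has a finite limit, $\delta\ge0$ and $t'\to0$. Thus $J\to0$.

Now $J$ is real on $(-\infty,1)$, and $\Im J>0$ on the cut. By the Phragm\'en--Lindel\"of principle, $\Theta:=\arg J$ lies in $(0,\pi)$ in the upper half plane. It follows that $J$ increases on $(-\infty,1)$. Hence $J$ and $t'$ are positive there.

\smallskip
{\sc Step 2: the harmonic function $\phi=\arg t'=\Theta-\psi$ is non-negative.} It vanishes on $(-\infty,1)$. Its lower limit at $1$ is non-negative because $\psi\to0$. At $\infty$ it is equal to $\delta(\pi-\arg z)+o(1)$.

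So, if $\phi$ took a negative value, it would attain its minimum at a point of the cut. At this point $0<\Theta<\psi<\pi/2$ and $\Theta'=\psi'>0$. Moreover $(\log|t'|)'\ge0$, since, by the Cauchy--Riemann equations, this is the inward normal derivative of $\phi$. We write \eqref{eq:ImJ} as $|t'|\sin\Theta/\sin\psi=D|t|^2$ and take logarithmic derivatives. Since $t'/t=-J/Y$, we obtain
$$
(\log|t'|)'+\psi'(\cot\Theta-\cot\psi)=\frac{D'}D-\frac{2\Re J}Y .
$$
The left-hand side is positive and the right-hand side is negative, a contradiction. Thus $0\le\phi<\pi$, and \eqref{eq:main} is proved.

\smallskip
$(i)$ Let $\Im z>0$. By \eqref{eq:main}, $\Im t$ is the $\mu$-average of $\arg(z/(1-xz))$, so it lies in $(0,\pi)$. Furthermore, $\Im t'>0$ in the convex domain $0<\Im u<\pi$, so that $t$ is injective there. Hence $q$ maps the upper half plane injectively into itself. The same holds for the lower half plane, and $q$ is increasing on $(-\infty,1)$.

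\smallskip
$(ii)$ By $(i)$ and Lemma~\ref{lem:pick}, we have $q(z)=z\int(1-xz)^{-1}d\chi(x)$. The coefficient in question is $C^{m-1}\int x^{m-1-n}(1-x)^n\,d\chi(x)$. It is positive because $q$ is not rational, so that $\chi((0,1))>0$.\hfill\qed

\section{Estimates on the cut}\label{sec:est}

In this section $\Phi\ge4$. Let $F_0$ and $Y_0$ be the values of $F$ and $Y$ at $u=0$, let $q_1=q(1)$, and let $\mu_k=kg_k$ be the moments of $\mu$. For $u>0$, we write $t(u)-t(0)=X(u)+i\pi\eta(u)$. From \eqref{eq:main} and from $t=-Y/F$ we obtain two expressions for each of $\eta$ and $X$:
\begin{align}
\eta&=\mu([e^{-u},1])=\frac{Y\om}{|F|^2},\label{eq:eta}\\
X&=\int\log\frac{1-x}{|e^{-u}-x|}\,d\mu(x)=\frac{Y_0-Y}{F_0}+\frac Y{F_0}\cdot\frac{P(P-F_0)+\pi^2\om^2}{|F|^2}.\label{eq:X}
\end{align}
Finally, we put
$$
\ep=cY_0,\qquad \bar\eta(u)=\frac{\ep\,u^\ga}{\Ga(\ga+1)},\qquad l_\ga(u)=\Re\Li_{\ga+1}(e^u)-\zeta(\ga+1).
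$$

\begin{lem}\label{lem:const}
We have $Y_0\ge\la\ge\Phi\log4$, $c\le\pi^{-\Phi/2}$, $F_0\le1+c\,\zeta(\Phi/2)$, and
$$
\mu_1\le\min\{\ep,\Phi2^{-\Phi}\},\qquad g_k\le c\la k^{-\Phi/2},\qquad c\la\le\Phi\pi^{-\Phi/2}\log4 .
$$
Furthermore, $\ep\le0.59$ and $\log q_1\le0.613$. If $\Phi=5$, then $\ep\le0.406$. If $\Phi\ge6$, then $\ep\le1.405\,\Phi\pi^{-\Phi/2}$ and $\log q_1\le0.148$.
\end{lem}

\begin{proof}
A pair with $a=\frac12-\delta$ contributes the factor $\cos(\pi\delta)/\pi\le(1-4\delta^2)/\pi$ to $c$. To $\la$ it contributes
$$
\log16+\sum_{k\ge0}\frac{2\delta^2}{(k+\frac12)((k+\frac12)^2-\delta^2)}\le\log16+\frac{17\delta^2}{1-4\delta^2}.
$$
Since $17<4\cdot4\log4$, replacing the pair by $\{\frac12,\frac12\}$ does not decrease $c\la$. This gives the bounds on $c$, $\la$ and $c\la$.

The number $\mu_1=\sum_j(1-a_j)\prod_{i\ne j}a_i$ is an affine function of each $\al\in[0,\frac14]$. Inspection of the end points gives $\mu_1\le\Phi2^{-\Phi}$.

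From $\rho\le1$ we get $A(k)\le ck^{-\Phi/2}$ and $-A'(k)\le\frac\Phi2ck^{-\Phi/2-1}$. It remains to use $0<g_k\le A(k)H(k)\le\la A(k)$, $\log q_1=\sum g_k$, and $Y_0=\la-\sum_{k\ge1}A'(k)$.
\end{proof}

\begin{lem}\label{lem:cut}
The following assertions hold:
\begin{enumerate}
\item[$(i)$] For $0<u\le\ga$, we have $P\ge1$ and $\eta\le\bar\eta$. For all $u>0$, we have $\eta\le\mu_1e^u$.
\item[$(ii)$] If $\eta(v)\le pv^\beta$ on $(0,1]$, with $\beta\ge1$, then
$$
X(u)\ge u-p\,(e^u-1)^\beta\int_0^{1/2}\frac{\xi^{\beta-1}}{1-\xi}\,d\xi\qquad(0<u\le1.3).
$$
\item[$(iii)$] We have $X(u)\ge u-\log q_1-0.28\mu_1e^u$, and $|q(z)|^{-1}\le|q(-|z|)|^{-1}\le|z|^{-1}+\mu_1$.
\item[$(iv)$] We have $P-F_0\le c\rho(u)l_\ga(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ We have $P-1=\int_0^\infty(\om(u+s)-e^s\om(u-s))(e^s-1)^{-1}ds$. For $s<u\le\ga$, Proposition~\ref{prop:om} gives $\om(u+s)/\om(u-s)\ge(\frac{u+s}{u-s})^\ga e^{-s}\ge e^s$. So $P\ge1$, and both bounds on $\eta$ follow from \eqref{eq:eta}.

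$(ii)$ With $x=e^{-v}$ and $\xi=(e^v-1)/(e^u-1)$, we have $X=u-\int\log(|1-\xi|/\xi)\,d\eta(v)$. We discard the range $\xi\ge\frac12$ and integrate by parts. This gives $X\ge u-\int_0^{1/2}\eta\,d\xi/(\xi(1-\xi))$. In this range $v\le1$ and $v\le\xi(e^u-1)$.

$(iii)$ Use $\log|1-y|\le0.28y$ for $y\ge0$, respectively Jensen's inequality.

$(iv)$ We have $P-F_0=\PV\int\om K_u\,dv$, where $K_u(v)=(e^{v-u}-1)^{-1}-(e^v-1)^{-1}$. This kernel has the sign of $v-u$. Hence, for every non-decreasing function $f$,
\begin{equation}\label{eq:cross}
\PV\int_0^\infty\frac{v^\ga f(v)}{\Ga(\ga+1)}K_u(v)\,dv\ge f(u)\,l_\ga(u),
\end{equation}
with equality for constants. Take $f=-\rho$.
\end{proof}

\section{Proof of Theorem~\ref{theo:2}}\label{sec:rad}

By Lemmas~\ref{lem:const} and~\ref{lem:cut}.$(i)$, we have $\eta(v)\le0.59v$ on $(0,1]$. Hence, by Lemma~\ref{lem:cut}.$(ii)$,
$$
X(u)\ge u-0.41(e^u-1)>0\qquad(0<u\le1.3).
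$$
For $|z|\ge e^{1.3}$, Lemma~\ref{lem:cut}.$(iii)$ gives $q_1/|q(z)|\le e^{0.613}(e^{-1.3}+\frac14)<0.97$.

Let $\Omega$ be the image of $\mathbb C\setminus[1,\infty)$ under $q$. A finite boundary point of $\Omega$ is a limit of values of $q$ at the cut or at $\infty$. By the above, each such point other than $q_1$ has modulus larger than $q_1$. The connected set $\{w:|w|\le q_1,\ w\ne q_1\}$ contains $0$ and does not meet $\partial\Omega$, so it lies in $\Omega$. By Theorem~\ref{theo:1}.$(i)$, the inverse of $q$ is analytic on $\Omega$. Since its radius of convergence is at most $q_1$ by \cite[Theorem~1.4.$(ii)$]{KR}, the theorem follows.\hfill\qed

\section{Proof of Theorem~\ref{theo:3}: the cases $\Phi=1,2,3$}\label{sec:mod}

We have to show that $w_{\bf N}(q):=-\zN(-q)$ has positive coefficients. The formulae in \cite[Section~9]{KR} give
$$
w_{(2)}=\frac q{(1-q)^2},\qquad w_{(2,2)}=q\prod_{4\nmid n}(1-q^n)^{-8},\qquad w_{(4)}=\frac{w_{(2,2)}}{(1-16w_{(2,2)})^2}.
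$$
They also give two expressions for the $j$-invariant,
$$
\frac1{{\bf z}_{(6)}(1-432{\bf z}_{(6)})}=\frac{(1+192{\bf z}_{(4)})^3}{{\bf z}_{(4)}(1-64{\bf z}_{(4)})^2},
$$
from which $864w_{(6)}=(1+576w_{(4)})(1-192w_{(4)})^{-3/2}-1$. Positivity is evident in these four cases.

For ${\bf N}=(3)$, put $e_k=\prod_{n\ge1}(1-q^{kn})$. Then $1/{\bf z}_{(3)}=27+e_1^{12}/(qe_3^{12})$ by \cite[Section~9]{KR}. We use the classical identities of level $6$ (cf.\ \cite[Ch.~6]{Coop})
$$
x:=q\frac{e_1^4e_6^8}{e_2^8e_3^4},\qquad 1-x=\frac{e_1e_3^5}{e_2^5e_6},\qquad 1-9x=\frac{e_1^9e_6^3}{e_2^9e_3^3}.
$$
They imply $e_1^{12}/(qe_3^{12})=(1-9x)^2/(x(1-x)^2)$, and hence ${\bf z}_{(3)}=x(1-x)^2/(1+3x)^3$. Thus $w_{(3)}=y(1+y)^2/(1-3y)^3$, where
$$
y=-x(-q)=q\prod_{3\nmid k,\ k\text{ odd}}(1+q^k)^4\prod_{3\nmid k,\ k\text{ even}}(1-q^k)^{-4}.
$$
So $w_{(3)}$ has positive coefficients.

Finally, each vector with $\Phi=3$ is of the form $(2,{\bf N})$, where ${\bf N}$ has $\Phi=2$. If $C$ is the constant belonging to ${\bf N}$, the formulae in \cite[Section~9]{KR} give ${\bf z}_{(2,{\bf N})}=\zN(1-C\zN)$. Hence $w_{(2,{\bf N})}=w_{\bf N}(1+Cw_{\bf N})$.\hfill\qed

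\section{Proof of Theorem~\ref{theo:3}: the first coefficients}\label{sec:first}

The coefficients are determined by
\begin{equation}\label{eq:rec}
g_k=A(k)H(k)-\sum_{j=1}^{k-1}A(j)g_{k-j},\qquad z_m=\frac1m[z^{m-1}]\,e^{-mg(z)}.
\end{equation}
In particular, $z_2=-\mu_1<0$. We write $\hat z_m=z_m/\mu_1^{m-1}={\sf z}_m/|{\sf z}_2|^{m-1}$.

\begin{lem}\label{lem:small}
If $\Phi\ge6$, then $z_m<0$ for $3\le m\le6$.
\end{lem}

\begin{proof}
Put $\nu_k=\mu_k/\mu_1^k$, $A_k=A(k)$ and $H_k=H(k)$. We first show that
\begin{equation}\label{eq:nu}
\nu_2\ge4.09,\qquad \nu_3\ge1.267\,\nu_2^2 .
\end{equation}
A pair contributes to $H_1$, $H_2-H_1$ and $H_3-H_2$ the amounts
$$
h=\frac1\al-2\ge2,\qquad d=\frac{1-\al}{2+\al}\in\Big[\frac13,\frac h6\Big],\qquad \frac{3-2\al}{3(6+\al)}\ge\frac d3 .
$$
To $A_2/A_1^2$ and $A_1A_3/A_2^2$ it contributes the factors $\frac94(1+\frac29(h-2))$ and $\frac49\cdot\frac{6+\al}{2+\al}\ge\frac{100}{81}$. A single entry $1/2$ counts as half of a pair with $\al=\frac14$. It follows that $H_1\ge6$, $H_2\ge H_1+1$, $A_2/A_1^2\ge\frac{81}{32}(H_1-\frac32)$, and
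$$
\frac{A_1A_3}{A_2^2}\cdot\frac{H_1H_3}{H_2^2}\ge\Big(\frac{10}9\Big)^6\cdot\frac{44}{49}>1.6896 .
$$
The first three inequalities give
$$
\nu_2=\frac{2A_2H_2}{A_1^2H_1^2}-\frac2{H_1}\ge\frac{81}{16}\Big(1-\frac1{2H_1}-\frac3{2H_1^2}\Big)-\frac2{H_1}>4.09 .
$$
Next, write $g_2=A_2H_2(1-\delta)$, where $\delta=A_1^2H_1/(A_2H_2)<0.1$. Then
$$
g_3\ge A_3H_3-A_1A_2(H_1+H_2)\ge A_3H_3(1-1.2\delta)\ge A_3H_3(1-\delta)^2 .
$$
Thus $\nu_3/\nu_2^2=\frac34g_1g_3/g_2^2\ge\frac34\cdot1.6896$, and \eqref{eq:nu} is proved.

By \eqref{eq:rec}, we have
\begin{align*}
-2\hat z_3&=\nu_2-3,\qquad\qquad -3\hat z_4=\nu_3-6\nu_2+8,\\
-24\hat z_5&=6\nu_4-40\nu_3-15\nu_2^2+150\nu_2-125,\\
-5\hat z_6&=\nu_5-\tfrac{15}2\nu_4-5\nu_2\nu_3+30\nu_3+\tfrac{45}2\nu_2^2-90\nu_2+54 .
\end{align*}
By Theorem~\ref{theo:1}, the $\nu_k$ are the moments of a measure on $[0,\infty)$, and $\nu_1=1$. The Cauchy--Schwarz inequality gives
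$$
\nu_4\ge\nu_3^2/\nu_2,\qquad \nu_5-\tfrac{15}2\nu_4+\tfrac{225}{16}\nu_3\ge(\nu_3-\tfrac{15}4\nu_2)^2 .
$$
The resulting lower bounds increase with $\nu_3$ in the range \eqref{eq:nu}. With $x=\nu_2$, the last three expressions are therefore at least
\begin{gather*}
1.267x^2-6x+8,\qquad 9.63x^3-65.68x^2+150x-125,\\
1.605x^4-15.8375x^3+56.75x^2-90x+54 .
\end{gather*}
These polynomials are positive at $x=4.09$ and increasing from there on.
\end{proof}

There are fourteen vectors with $\Phi=4$, up to order, namely
\begin{gather*}
(2,2,2,2),\ (2,2,3),\ (2,2,4),\ (2,2,6),\ (3,3),\ (3,4),\ (3,6),\\
(4,4),\ (4,6),\ (6,6),\ (5),\ (8),\ (10),\ (12).
\end{gather*}
Those with $\Phi=5$ are obtained by adding an entry $2$. The next lemma collects the facts about these $28$ vectors that we need. For $\Phi=4$, let $s\le\frac12$ be as in Proposition~\ref{prop:om}, and put
$$
L=\frac{F_0}{cY_0}=\frac1{c(\la-\log q_1)},\qquad
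\Pi(w)=q_1^3\int(w-x)^2(1-x)\,d\mu(x).
$$

\begin{lem}\label{lem:num}
$(i)$ If $\Phi=4$, then $\hat z_3>0.06$. The numbers $-\hat z_m$ exceed the following values:
$$
\begin{array}{c|cccccccc}
m&3&4&5&6&7&8&9&10\\\hline
\Phi=4& &0.14&0.08&0.16&0.27&0.48&0.9&1.6\\
\Phi=5&0.07&0.57&1.4&4.2&13&47&170&640
\end{array}
$$
$(ii)$ If $\Phi=5$, then $F_0\le1.05$, $c\la\ge0.19$ and $\log q_1\le0.25$.

\noindent
$(iii)$ If $\Phi=4$, then $F_0\le1.12$, $1.92\le L\le3.4$, and
\begin{gather}
0.736-\frac{1.941s}{1-s/2}+\frac{\pi^2c\,(1-s/2)}{1.12}\ge0.1,\label{eq:sc}\\
\Pi(\tfrac1e)\le0.315,\qquad \Pi(\tfrac3{10})\le0.223,\qquad \max\{\Pi(\tfrac29),\Pi(\tfrac1{30})\}\le0.157,\label{eq:Pi}\\
q_1^2\big(\mu_1-\mu_2+\tfrac1{30}(1-\mu_1)\big)\le0.33 .\label{eq:circ}
\end{gather}
\end{lem}

\begin{proof}
This is a finite calculation. In each case one evaluates $g_1,\dots,g_9$ and $z_3,\dots,z_{10}$ from \eqref{eq:rec}. The terms with $k\ge10$ in $F_0=\sum A(k)$ and $\log q_1=\sum g_k$ lie between $0$ and $ck^{-\Phi/2}$, respectively $c\la k^{-\Phi/2}$. We carried out the calculation in fixed-precision decimal arithmetic and rounded the results in the safe direction. The numbers $\hat z_m$ are rational, so that $(i)$ can also be checked exactly.

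For $\Phi=4$, the smallest $\hat z_3$ and the largest $L$ occur for $(6,6)$, and the smallest $-\hat z_5$ occurs for $(2,2,6)$. The other bounds are closest to equality for $(2,2,2,2)$, where
$$
\mu_1=0.25,\qquad \mu_2\approx0.153320,\qquad \mu_3\approx0.111938,\qquad \textstyle\sum_{k\le9}g_k\approx0.43014 .
$$
For $\Phi=5$, the extreme case is $(2,2,2,2,2)$, except for $c\la$, where it is $(2,6,6)$.
\end{proof}

\section{Proof of Theorem~\ref{theo:3}: the remaining coefficients}\label{sec:rest}

It remains to prove that $z_m<0$ for $m\ge7$ if $\Phi\ge6$, and for $m\ge11$ if $\Phi=4$ or $5$. By Lagrange inversion, $mz_m=\frac1{2\pi i}\oint q(z)^{-m}dz$. We deform the contour into the circle $|z|=R$ together with both sides of the segment $[1,R]$. With $E(u)=e^{u-mX(u)}$, we obtain
\begin{equation}\label{eq:lag}
-\pi mq_1^mz_m\ge\int_0^{\log R}E\sin(\pi m\eta)\,du-\pi R\Big(\frac{q_1}{|q(-R)|}\Big)^m .
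\end{equation}
The integrand is non-negative as long as $m\eta\le1$. We shall show that an initial part $\mathcal M$ of the integral outweighs all negative contributions.

\subsection{Preparations for $\Phi\ge5$}
We choose $R=3/\mu_1$ and define $u_0$ by $m\bar\eta(u_0)=1$. By Lemma~\ref{lem:cut}.$(i)$, the integrand is non-negative for $u\le\min\{u_0,\ga\}$.

If $y=\mu_1e^u\in[1,3]$, then Lemma~\ref{lem:cut}.$(iii)$ gives $E\le q_1^m\mu_1^{m-1}y^{1-m}e^{0.28my}\le q_1^m\mu_1^{m-1}e^{0.28m}$. Hence the range $u\ge\log(1/\mu_1)$ and the last term in \eqref{eq:lag} together contribute, in absolute value, at most
$$
\mathcal T=10.6\,(4/3)^m\mu_1^{m-1}q_1^m .
$$

\begin{lem}\label{lem:M}
Let $\Phi\ge5$, $K\le2.09$ and $0<b\le\min\{u_0,\ga/2\}$. Assume that
\begin{equation}\label{eq:hyp}
\ep\max\{l_\ga(u),0\}+\pi^2\bar\eta(u)^2/Y_0\le(K-1)u\qquad(0<u\le b).
\end{equation}
Then
$$
\int_0^bE\sin(\pi m\eta)\,du\ge\frac{\pi m\ep}{F_0^2(Km)^{\ga+1}}\Big(1-\frac{\Ga(2\ga+1)}{\Ga(\ga+1)}(Kmb)^{-\ga}\Big).
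$$
\end{lem}

\begin{proof}
Let $u\le b$. By \eqref{eq:X} and Lemma~\ref{lem:cut}.$(i)$, $(iv)$, we have $X\le Ku$ and
$$
|F|^2\le F_0^2e^{2(K-1)u/Y_0}\le F_0^2e^{0.32u}.
$$
Moreover $Y/Y_0\ge1-u/Y_0\ge e^{-0.17u}$ and $\rho\ge e^{-u/2}$. Thus $\eta\ge\bar\eta\,e^{-u}/F_0^2$. Since $\sin(\pi\nu)\ge\pi\nu(1-\nu)$ on $[0,1]$ and $m\eta\le(u/b)^\ga$, the integrand is at least
$$
\pi mF_0^{-2}e^{-Kmu}\,\bar\eta(u)\big(1-(u/b)^\ga\big).
$$
This expression is negative for $u>b$, so we may integrate it over $(0,\infty)$.
\end{proof}

\subsection{$\Phi\ge6$, $m\ge7$}
Put $x=mu_0/\ga=\frac m\ga\big(\Ga(\ga+1)/(m\ep)\big)^{1/\ga}$, which increases with $m$. Lemma~\ref{lem:const} gives
\begin{equation}\label{eq:x}
x\ge3.58,\ 4.13,\ 4.55\quad\text{for }\Phi=6,7,8,\qquad x\ge4.8\quad\text{for }\Phi\ge9 .
\end{equation}
For the last bound we use $\Ga(\ga+1)\ge\sqrt{2\pi\ga}(\ga/e)^\ga$. It yields $x\ge\frac{7\pi}e\big(\frac{\pi\sqrt{2\pi\ga}}{19.67(\ga+1)}\big)^{1/\ga}$, and this increases with $\ga$.

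We have $\Re\Li_2(e^u)\le1.81e^u$ for all real $u$. Indeed, for $u>0$ the left-hand side is at most $\zeta(2)+u-u\log u$. By fractional integration, the same bound holds for $\Li_\ga$ with $\ga\ge2$. Hence $l_\ga(u)\le1.81(e^u-1)$.

Take $K=1.71$ and $b=4\ga/(Km)\le0.335\ga$. Then $b\le u_0$ by \eqref{eq:x}. After inserting the bound on $l_\ga$ and dividing by $u$, it suffices to check \eqref{eq:hyp} at $u=0.335\ga$. There the quotient is less than $0.71$ for $\Phi=6$, and smaller for larger $\Phi$. As $F_0\le1.039$ and the bracket in Lemma~\ref{lem:M} is at least $13/16$, the integral over $(0,b]$ is at least
$$
\mathcal M=2.36\,m\ep\,(1.71m)^{-\ga-1}.
$$

Next we claim that $X(u)\ge0.81u$ for $0<u\le\log(1/\mu_1)$. For $u\le1.3$ this follows from Lemma~\ref{lem:cut}.$(ii)$ with $p=0.136$, $\beta=2$. For $u\ge1.3$ it follows from the concave lower bound in Lemma~\ref{lem:cut}.$(iii)$, checked at $1.3$ and at $\log(1/\mu_1)\ge2.36$. Hence $E\le e^{-0.667mu}$ in this range. Let $\mathcal R$ be the absolute value of the negative contribution of this range.

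If $u_0\le\ga$, then $\mathcal R\le e^{-0.667mu_0}/(0.667m)$. Since $m\ep=\Ga(\ga+1)u_0^{-\ga}$, we obtain from \eqref{eq:x} that
$$
\frac{\mathcal R}{\mathcal M}\le\frac{1.09}{\sqrt{2\pi\ga}}\big(1.71\,x\,e^{1-0.667x}\big)^\ga<0.73 .
$$
If $u_0>\ga$, then $\eta\le\ep e^u$ shows that the integrand is non-negative up to $\max\{\ga,-\log(m\ep)\}$. Thus $\mathcal R\le m\ep\,e^{-(0.667m-1)\ga}/(0.667m)$, and
$$
\mathcal R/\mathcal M\le1.09\,(1.71\,m\,e^{1-0.667m})^\ga<0.11 .
$$

Finally, $\mu_1\le\min\{\ep,\Phi2^{-\Phi}\}$ gives
$$
\frac{\mathcal T}{\mathcal M}\le\frac{10.6}{2.36m}\Big(\frac43e^{0.148}\Big)^m(\Phi2^{-\Phi})^{m-2}(1.71m)^{\Phi/2}.
$$
This decreases with $\Phi$. For $\Phi=6$ it decreases with $m$, and at $m=7$ it is less than $0.18$. Therefore $\mathcal R+\mathcal T<\mathcal M$, and $z_m<0$.

\subsection{$\Phi=5$, $m\ge11$}
Here $\bar\eta\le0.306u^{3/2}$. Put $b=(0.306m)^{-2/3}\le0.446$. Then $b\le u_0$ and $\ep\ge0.4067(b/u_0)^{3/2}$. For $u\le1$, we have
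$$
l_{3/2}(u)=\sum_{k\ge1}\zeta(\tfrac52-k)\frac{u^k}{k!}\le\zeta(\tfrac32)u .
$$
So \eqref{eq:hyp} holds with $K=2.09$. Since $Kmb\ge10.23$ and $F_0\le1.05$, the integral over $(0,b]$ is at least $\mathcal M=0.388\,\ep\,m^{-3/2}$.

By Lemma~\ref{lem:cut}.$(ii)$, $X(u)\ge u-0.107(e^u-1)^{3/2}$ for $u\le1.3$. This lower bound is concave, and so is the one in Lemma~\ref{lem:cut}.$(iii)$, which we use for $u\ge1.2$. Checking end points, we find that
$$
X(u)\ge\begin{cases}0.898b+0.71(u-b)&\text{for }b\le u\le0.8,\\ 0.32+0.4u&\text{for }0.8\le u\le\log(1/\mu_1).\end{cases}
$$
The negative contribution of $u\le0.8$ is therefore at most
$$
\mathcal R=e^{-0.188mb-(0.71m-1)u_0}/(0.71m-1).
$$
The function $u^{3/2}e^{-(0.71m-1)u}$ decreases for $u\ge b$. Hence
$$
\frac{\mathcal R}{\mathcal M}\le\frac{m^{3/2}e^{-(0.898m-1)b}}{0.1577\,(0.71m-1)}<0.66,
$$
the bound being largest for $m=11$. Since $\ep\ge c\la\ge0.19$, we obtain $\mathcal M-\mathcal R\ge0.025\,m^{-3/2}$. All other negative contributions total at most
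$$
\frac{e^{0.8-0.64m}}{0.4m-1}+10.6\,\Big(\frac43e^{0.25}\Big)^m\Big(\frac5{32}\Big)^{m-1}.
$$
For $m=11$ this is less than $0.00062$, while $0.025\,m^{-3/2}>0.00068$. It also decreases faster than $m^{-3/2}$. So $z_m<0$.

\subsection{$\Phi=4$, $m\ge11$}
Now $\om=cu\rho$, with $c\le\pi^{-2}$ and $1-su/2\le\rho\le1$. Put $Q=(P-F_0)/\om$. Formula \eqref{eq:X} becomes
\begin{equation}\label{eq:X4}
X=\frac{Y_0-Y}{F_0}+\eta\Lambda,\qquad \Lambda=Q+\frac{\om(Q^2+\pi^2)}{F_0}.
\end{equation}

\smallskip
{\sc Bounds for $0<u\le1$.} We have $l_1(u)=-\int_0^u\log(e^v-1)\,dv$, so that
$$
\log\tfrac1u+1-0.264u\le l_1(u)/u\le\log\tfrac1u+1-\tfrac u4 .
$$
The function $l_2-ul_1/2$ vanishes at $0$, has slope $\zeta(2)$ there, and has second derivative $\ka(u)/2\le\frac12+\frac u4+\frac{u^2}{24}$. It is therefore at most $u(1.645+0.296u)$. By Proposition~\ref{prop:om}, we may apply \eqref{eq:cross} to $f(v)=\rho(v)+sv/2$. Together with Lemma~\ref{lem:cut}.$(iv)$, this gives
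$$
\frac{l_1}u-\frac{s(1.645+0.296u)}{1-su/2}\le Q\le\frac{l_1}u .
$$
In particular, $0\le Q\le1+\log(1/u)$ for $u\le0.35$. It follows that
$$
\Lambda-\log\tfrac1u\ge1-0.264u-\frac{s(1.645+0.296u)}{1-su/2}+\frac{\pi^2cu(1-su/2)}{1.12}.
$$
The right-hand side is concave in $u$. It exceeds $0.17$ at $u=0$, and at $u=1$ it is the expression in \eqref{eq:sc}. For an upper bound, we use $u(1+\log\frac1u)^2\le4/e$. Altogether,
\begin{equation}\label{eq:Lam}
\Lambda\ge\log\tfrac1u+0.1\quad(u\le1),\qquad \Lambda\le\log\tfrac1u+1.15+0.75u\quad(u\le0.35).
\end{equation}

Next, $\ka'(y)\le0.57e^{y/2}$ for all real $y$. A pair with $a=\frac12-\delta$ contributes the factor $\frac4\pi\delta\cot(\pi\delta)\le4/\pi^2$ to $A(\frac12)$. Hence
$$
1+Y'(u)=\int_0^\infty\om(v)\ka'(u-v)\,dv\le0.57\cdot16\pi^{-4}e^{u/2},
$$
and consequently
\begin{equation}\label{eq:Y}
0.878u\le Y_0-Y\le u\qquad(u\le1).
\end{equation}

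\smallskip
{\sc The main term.} In this subsection, put $u_0=LF_0/m\le0.35$ and $\si=u/u_0$. For $\si\le1$ we have $m\eta=r\si$, where $r=(Y/Y_0)\,\rho\,F_0^2/|F|^2\le1$. Furthermore, $Y/Y_0\ge e^{-0.19u}$ and $\rho\ge e^{-0.262u}$. Since $uQ\le3u+e^{-3}$, we also have
$$
\log(|F|^2/F_0^2)\le2cuQ+\pi^2c^2u^2\le0.011+0.645u .
$$
So $r\ge e^{-0.011-1.1u}$. By concavity, $\sin(\pi r\si)\ge r\sin(\pi\si)$. Now \eqref{eq:X4}--\eqref{eq:Y} and $\si^\si\ge e^{-1/e}$ yield
$$
E\sin(\pi m\eta)\ge0.684\,e^{-\mathcal L\si}\sin(\pi\si),\qquad \mathcal L=L+1.15+\log(1/u_0)+0.85u_0 .
$$
The integral over $(0,u_0]$ is thus at least
$$
\mathcal M=\frac{2.14\,u_0}{\mathcal L^2+\pi^2}.
$$

\smallskip
{\sc The range $u_0\le u\le1$.} Where the integrand is negative, we have $m\eta\ge1$. There, \eqref{eq:X4}--\eqref{eq:Y} give $E\le e^{-0.1}u\,e^{-\theta\si}$ with $\theta=0.878L-u_0$. The negative contribution is therefore at most
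$$
\mathcal R=0.905\,u_0^2\,e^{-\theta}(\theta^{-1}+\theta^{-2}).
$$
We regard $\mathcal M$ and $\mathcal R$ as functions of $L$ and $u_0$, where $1.92\le L\le3.4$ and $L/m\le u_0\le1.12L/11$. Note that $2\mathcal L/(\mathcal L^2+\pi^2)\le1/\pi$.

The quotient $\mathcal R/\mathcal M$ increases with $u_0$. Along $u_0=1.12L/11$, its logarithmic derivative with respect to $L$ is at most $-0.776+1.09/\pi<0$. Its value at $L=1.92$ gives $\mathcal R/\mathcal M<0.71$.

The function $\mathcal M$ increases with $u_0$, whereas $\mathcal M/u_0^2$ decreases. Along $u_0=L/11$, its logarithmic derivative is at least $1/L-(1.08-1/L)/\pi>0$. Its value at $L=1.92$ gives $\mathcal M\ge0.0108(11/m)^2$. Consequently,
\begin{equation}\label{eq:MR}
\mathcal M-\mathcal R\ge0.0031\,(11/m)^2 .
\end{equation}

\smallskip
{\sc The rest of the contour.} We choose $R=30$. Since $\int\log(1-x)\,d\mu=-\log q_1$, Jensen's inequality gives
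$$
e^{-2X(u)}\le\Pi(e^{-u}),\qquad \frac{q_1}{|q(-R)|}\le q_1^2\int\Big(\frac1R+x\Big)(1-x)\,d\mu(x).
$$
The polynomial $\Pi$ is convex. We split the interval $e\le e^u\le30$ at $10/3$ and $9/2$, and we apply \eqref{eq:Pi} and \eqref{eq:circ}. The range $u\ge1$ and the last term in \eqref{eq:lag} then contribute at most
$$
0.616\cdot0.315^{m/2}+1.167\cdot0.223^{m/2}+25.5\cdot0.157^{m/2}+30\pi\cdot0.33^m .
$$
For $m=11$ this is less than $0.0029$, and it is multiplied by at most $0.57$ each time $m$ increases by $1$. By \eqref{eq:MR}, we conclude that $z_m<0$.

Together with Lemmas~\ref{lem:small} and~\ref{lem:num}.$(i)$, this completes the proof of Theorem~\ref{theo:3}.\hfill\qed

\def\refname{Bibliography}
\end{document}
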